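\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\stmt}[2]{\par\bigskip\textsc{#1:} {\itshape #2}\par\bigskip}
\newcommand{\QED}{\textit{Q.E.D.}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Ground State Energies for All Angular Momenta\\ Do Not Determine a Confining Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Grosse and Martin conjectured that a confining central potential is determined by its lowest energy level in each angular momentum $l=0,1,2,\ldots$. We show that the conjecture is false. For every $p>0$ we construct a continuum of smooth potentials, comparable to $r^p$ at infinity and differing by Schwartz functions, that share all of these levels. The proof rests on general conditions under which a small change of the potential on a bounded interval can be exactly offset elsewhere. The same conditions hold for the hydrogen atom. By a separate construction we show that two standard quarkonium potentials, $\log r$ and $r^{0.1}$, share their lowest levels with infinitely many other confining potentials.

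\medskip
\textbf{MSC Classification:} 34A55, 34L40, 81Q10

\textbf{Keywords:} Inverse Spectral Problem, Confining Potential, Yrast Levels, Regge Trajectory.

\section{Introduction}

Many bound systems in atomic, nuclear, and particle physics are modeled by a central potential. In units with $\hbar=2m=1$, their energy levels are the eigenvalues of
\[
H_l(V)=-\frac{d^2}{dr^2}+\frac{l(l+1)}{r^2}+V(r),\qquad l=0,1,2,\ldots,
\]
where $V$ is often unknown. The levels for a single $l$ determine $V$ only together with normalization data for the wave functions. It is natural to try to replace those data by energies for other angular momenta, and in particular by the lowest eigenvalue $E_l(V)$ of each $H_l(V)$. These numbers are called the yrast levels, or the leading Regge trajectory.

This paper asks whether the sequence $(E_l(V))_{l\geq0}$ determines $V$. Grosse and Martin conjectured that it does for confining potentials, those with $V(r)\to\infty$ as $r\to\infty$. We take the statement of the conjecture from Lassaut, Larsen, Sofianos, and Wallet (2008, Section 1). First order perturbation theory makes it plausible. If a bounded function $W$ is added to the oscillator $r^2$, the first order level shifts are multiples of the moments $\int W r^{2l+2}e^{-r^2}dr$, and these all vanish only when $W=0$.

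We find that the conjecture fails. The difficulty in building a counterexample is that ground states with nearby $l$ are almost linearly dependent, so that adjusting one level while fixing the others is exponentially costly. An exact construction must also control the nonlinear effect of all these adjustments. We give two conditions under which both problems can be overcome.

We obtain three kinds of examples. The first consists of smooth confining potentials with any power rate of growth, or with logarithmic growth, that are not determined even among their small Schwartz perturbations. The second is the Coulomb potential. It is not confining, but it shows that the same failure occurs among increasing, concave potentials. The third consists of $\log r$ and $r^p$ with $0<p\leq 1/6$, each of which has infinitely many confining partners. In each confining pair that we construct, at least one member is not monotone. Uniqueness under the additional hypothesis that both confining potentials are increasing remains open.

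The closest earlier uniqueness theorem is that of Grosse and Martin (1979), who showed that the $l=0$ levels, together with the magnitudes of the wave functions at the origin, determine a confining potential. Reconstruction from such data was studied by Thacker, Quigg, and Rosner (1978). Numerical reconstruction from yrast levels was developed by Yekken, Ighezou, and Lombard (2008); see also Plott, \c{C}etinkaya, and Mukherjee (2026). Uniqueness results are available for other data. Hall and Lucha (2011) use the ground state energy as a function of a continuous coupling constant, and Gobin, Gr\'ebert, Helffer, and Nicoleau (2025) use the full Dirichlet spectra of certain pairs of angular momenta in a ball, for potentials near zero. We know of no previous proof or disproof of the conjecture.

Section 2 gives the general conditions. Section 3 verifies them for confining potentials and Section 4 for the hydrogen atom. Section 5 treats the quarkonium potentials and Section 6 concludes. Proofs and auxiliary lemmas are collected in the Appendix.

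\section{Perturbations That Preserve the Levels}

\subsection{The Setting and a Definition of Flexibility}

By a \textit{potential} we mean a real continuous function $V$ on $(0,\infty)$ such that $rV(r)$ is bounded on $(0,1]$ and $V$ is bounded below on $[1,\infty)$. The operator $H_l=H_l(V)$ is the Friedrichs extension from $C_c^\infty(0,\infty)$, and $E_l=E_l(V)$ is the bottom of its spectrum. When $E_l$ is an eigenvalue, as it is for every confining $V$, it is simple and has a positive normalized eigenfunction $u_l$. As $r\to0$, the ratios $u_l/r^{l+1}$ and $u_l'/r^l$ have finite positive limits.

Let $\|\cdot\|$ denote the norm in $L^2(0,\infty)$ or in the real sequence space $\ell^2$. Let $\cS$ be the space of real Schwartz functions on the line that vanish on $(-\infty,0]$. We will establish the following strong form of nonuniqueness.

\stmt{Definition}{$V$ is flexible if for every compact interval $J\subset(0,\infty)$ and every real $h\in C^\infty(J)$ there are $W_t\in\cS$, defined for all small real $t$, such that $W_t=th$ on $J$, every Schwartz seminorm of $W_t$ is $O(|t|)$, and
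\[
E_l(V+W_t)=E_l(V)\quad\text{for all } l\geq0 .
\]}

For a flexible potential, the yrast levels do not determine its value at any point $r>0$, even locally.

\subsection{Flexibility via an Approximate Right Inverse}

The first condition concerns the gap above each ground state. The gaps are allowed to shrink as $l$ grows.

\stmt{Assumption 1 (Gap Condition)}{Each $E_l$ is an eigenvalue. There are $g_l\in(0,1]$ and a constant $C$ such that the rest of the spectrum of $H_l$ lies in $[E_l+g_l,\infty)$ for $l\geq 0$, and $E_l-E_{l-1}\leq Clg_l$ for $l\geq1$.}

This condition bounds the nonlinear part of every level shift on a single set of perturbations that does not depend on $l$. The bound is a variant of Temple's inequality.

\stmt{Lemma 1}{Under Assumption 1 there is $\varepsilon_0>0$ such that, for every $l$ and every real continuous $W$ with $|W(r)|\leq\varepsilon_0(1+r)^{-2}$,
\[
\Big|E_l(V+W)-E_l-\int Wu_l^2\,dr\Big|\leq 2\|Wu_l\|^2/g_l .
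\]}

We will measure the shift of level $l$ in a unit $a_l>0$ that decreases very quickly with $l$. In these units the linearized map is
\[
AW=\Big(a_l^{-1}\int Wu_l^2\,dr\Big)_{l\geq0}.
\]

\stmt{Assumption 2 (Approximate Right Inverse)}{There are $a_l>0$, a sequence $b\in\ell^2$, and a continuous linear map $Z:\ell^2\to\cS$ such that a) for each $R>0$ the sequence $(a_lg_l)^{-1}\int_0^Ru_l^2\,dr$ belongs to $\ell^2$; b) $AZ-I$ is a compact operator on $\ell^2$; c) $\|(Zc)u_l\|^2\leq b_la_lg_l\|c\|^2$ for all $l$ and all $c\in\ell^2$.}

\stmt{Theorem 2}{A potential that satisfies Assumptions 1 and 2 is flexible.}

\subsection{Discussion of the Conditions}

The parts of Assumption 2 pull the units $a_l$ in opposite directions. Part a) asks that they be large compared with the effect of a perturbation of bounded support. Parts b) and c) ask that they be small enough for shifts of size $a_l$ to be produced with a negligible quadratic error. The proof then works on a set of sequences whose coordinates obey fixed weighted bounds. Using such a set to keep a remainder below a linear term is a known device in ill-posed problems; Chen, Chernozhukov, Lee, and Newey (2014) use it to prove local uniqueness. Here the set is the domain of a fixed point argument.

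The offsetting perturbations have to oscillate. The following elementary comparison explains why.

\stmt{Theorem 3}{Let $V_1,V_2$ be potentials for which every $E_l(V_i)$ is an eigenvalue. If for some $s>0$ the difference $V_2-V_1$ is nonnegative and not identically zero on $(s,\infty)$, then $E_l(V_1)\neq E_l(V_2)$ for all large $l$.}

Thus the conjecture is correct within the class of finite sums of powers and logarithms, which includes the usual parametric models.

\section{Confining Potentials}

\subsection{A Chain of Stiff Wells}

Fix $p\geq0$ and a constant $K\geq4$. For $j\geq0$ let
\[
\rho_j=e^{3j},\qquad n_j=\lceil\rho_j^{1+p/2}\rceil,\qquad\kappa_j=Kn_j,\qquad\tau_j=\log(r/\rho_j),
\]
and consider the well
\[
U_j(r)=v_j+\frac{\kappa_j^2}{\rho_j^2}\Big(\frac r{\rho_j}-\frac{\rho_j}r\Big)^2 .
\]
For real $\lambda\geq0$ the operator $-d^2/dr^2+(\lambda^2-1/4)/r^2+U_j$ is a radial oscillator. It equals $H_l(U_j)$ when $\lambda=l+1/2$. With $\Lambda=(\lambda^2+\kappa_j^2)^{1/2}$, its ground state is proportional to $r^{\Lambda+1/2}\exp(-\kappa_jr^2/(2\rho_j^2))$, its lowest eigenvalue is
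\begin{equation}
e_j(\lambda)=v_j+2\kappa_j\rho_j^{-2}(\Lambda-\kappa_j+1),\label{level}
\end{equation}
and its next eigenvalue is $e_j(\lambda)+4\kappa_j\rho_j^{-2}$.

Set $v_0=0$ and determine $v_j$ recursively by $e_j(n_{j-1})=e_{j-1}(n_{j-1})$. Take a nonnegative $\theta\in C_c^\infty(-2,2)$, equal to one on $[-1,1]$, with $\sum_{j\in\mathbb Z}\theta(\tau-3j)=1$. Define
\[
V_p(r)=\sum_{j\geq0}\theta(\tau_j)U_j(r),\qquad r\geq1 .
\]
Then $V_p=U_j$ on the interval $I_j=\{r:|\tau_j|\leq1\}$.

\subsection{Nonuniqueness for Every Power Rate of Growth}

\stmt{Theorem 4}{Let $p\geq0$ and let $K$ be sufficiently large. As $r\to\infty$, $V_p$ lies between two positive multiples of $r^p$ if $p>0$, and of $\log r$ if $p=0$. Its derivatives satisfy $V_p^{(k)}=O(r^{p-k})$ for all $k\geq1$. Every potential that equals $V_p$ for large $r$ is flexible.}

To see the role of $K$, call the angular momenta $n_{j-1}\leq l<n_j$ \textit{block} $j$. Their ground states lie in the well $I_j$, up to an error of order $\exp(-Kn_j/30)$. Adjusting the levels of that block independently costs a factor $\exp(Cn_j\log K)$. Because $K$ grows faster than $\log K$, there is room to choose the units $a_l$ between these two scales.

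Theorem 4 places no restriction on the potential over a bounded range, where it could be, for example, Coulomb plus linear. Choosing it to be smooth and constant near the origin gives the following result.

\stmt{Corollary 5}{The conjecture of Grosse and Martin is false. For each $p>0$ there is a continuum of radial potentials in $C^\infty(\mathbb R^3)$, comparable to $r^p$ at infinity and differing by Schwartz functions, that have the same $E_l$ for every $l\geq0$.}

\section{The Hydrogen Atom}

For $V=-2/r$ the yrast levels are the energies $-1/n^2$ of the circular Bohr orbits, with $n=l+1$. The radii of these orbits grow like $n^2$, which is fast enough that no barriers are needed.

\stmt{Theorem 6}{The Coulomb potential $-2/r$ is flexible. In particular, there is a continuum of smooth, strictly increasing, strictly concave potentials $-2/r+W$, with $W\in\cS$, for which $E_l=-1/(l+1)^2$ for every $l\geq0$.}

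Here $Z$ is built from the damped oscillations $\exp(-\zeta\sqrt r)$ with complex $\zeta$, functions of the kind that Stieltjes used to exhibit indeterminate moment problems. Their first order effect on the levels is asymptotically geometric in $l$, after a normalization. We let $\zeta$ run over an arc along which the geometric ratio goes once around a circle, so that the linearized problem is solved, up to a compact error, by a Fourier series.

\section{Quarkonium Potentials}

The logarithmic potential of Quigg and Rosner (1977) and the power law of Martin (1980), with exponent close to $0.1$, are widely used for heavy quark systems. To show that these particular potentials are not determined, we give a condition under which a prescribed sequence of levels can be realized in many ways. For a strictly increasing sequence $(\mathsf e_l)_{l\geq0}$ define
\[
s_l=\frac{\mathsf e_{l+1}-\mathsf e_l}{2l+2},\qquad x_l=s_l^{-1/2}.
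\]
The $s_l$ are the successive slopes of $\mathsf e_l$ against $l(l+1)$.

\stmt{Theorem 7}{Suppose that $x_l$ increases strictly to infinity and that
\begin{equation}
\mathsf e_l-\frac{l(l+1)}{x_{l-1}^2}-\frac{\pi^2}{(x_l-x_{l-1})^2}\longrightarrow\infty .\label{room}
\end{equation}
Then there are infinitely many smooth confining potentials $V$ with $E_l(V)=\mathsf e_l$ for all $l\geq0$.}

The construction gives each angular momentum a well of its own, inside $(x_{l-1},x_l)$. Condition (\ref{room}) says that the floors of these wells still tend to infinity after the centrifugal and zero point energies have been subtracted.

\stmt{Corollary 8}{Let $V=\log r$, or $V=r^p$ with $0<p\leq1/6$. Then infinitely many smooth confining potentials have the same $E_l$ as $V$ for every $l\geq0$.}

By rescaling $r$ and shifting the energy, the conclusion extends to $\alpha+\beta V$ for real $\alpha$ and $\beta>0$. Unlike the perturbations in Theorems 4 and 6, these partners are not claimed to be close to $V$.

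\section{Conclusion}

The lowest levels for all angular momenta do not determine a confining potential. Uniqueness fails locally for smooth potentials of every power rate of growth, and globally for two standard quarkonium potentials. It also fails locally for the hydrogen atom. Our results leave open whether two increasing confining potentials can share these levels, and whether the linear and oscillator potentials have confining partners.

\appendix
\bigskip
\begin{center}{\LARGE Appendix}\end{center}

We use two standard facts repeatedly. First, for $b\in\ell^2$ the cube $\{d:|d_l|\leq|b_l|\text{ for all }l\}$ is compact and convex in $\ell^2$, and on it coordinatewise convergence implies norm convergence. In particular, a linear map $T$ on $\ell^2$ with $|(Tc)_l|\leq |b_l|\,\|c\|$ is compact. Second, if $(\chi_i)$ is a locally finite family of smooth real functions with $\sum_i\chi_i^2=1$, then the IMS localization formula (see Simon, 1983) states that for $f\in C_c^\infty(0,\infty)$,
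\[
\langle f,H_lf\rangle=\sum_i\langle\chi_if,(H_l-\omega)\chi_if\rangle,\qquad\omega=\sum_i(\chi_i')^2 .
\]

\section{Proofs for Section 2}

\subsection{Proof of Lemma 1}

Let $q\geq0$ be the quadratic form of $H_l-E_l$. For $l\geq1$ we have $H_l=H_{l-1}+2l/r^2$. Hence, as forms,
\[
r^{-2}\leq\frac{q+E_l-E_{l-1}}{2l}\leq C'(q+g_l),
\]
with $C'$ independent of $l$. For $l=0$ we have $1\leq(q+g_0)/g_0$. We can therefore choose $\varepsilon_0$ so that $|W|\leq(q+g_l)/6$ for every $l$.

Put $m=\int Wu_l^2$, so that $|m|\leq g_l/6$. The trial function $u_l$ gives $E_l(V+W)\leq E_l+m$. For the lower bound, write a real unit vector in the form domain as $f=\alpha u_l+v$ with $v\perp u_l$. Since $q(v)\geq g_l\|v\|^2$,
\begin{align*}
q(f)+\int Wf^2-m&=q(v)+2\alpha\int Wu_lv+\int Wv^2-m\|v\|^2\\
&\geq\frac{g_l}2\|v\|^2-2\|Wu_l\|\,\|v\|\geq-2\|Wu_l\|^2/g_l .\qquad\QED
\end{align*}

\subsection{Two Results on Ground States}

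\stmt{Lemma A.1}{Suppose every $E_l$ is an eigenvalue. For each $R>0$ and each integer $m\geq1$, the function $u_l(r)/r^m$ is nondecreasing on $(0,R]$ for all large $l$.}

Proof: A fixed trial function supported in $(s,\infty)$ gives $\limsup E_l/l^2\leq s^{-2}$. Since $s$ is arbitrary, $\limsup E_l/l^2\leq0$. Also $r^2V$ is bounded on $(0,R]$. The eigenvalue equation then gives $u_l''\geq m(m-1)u_l/r^2$ on $(0,R]$ for large $l$. So $r^mu_l'-mr^{m-1}u_l$ is nondecreasing there. It tends to zero at the origin and hence is nonnegative. \QED

\stmt{Lemma A.2}{Under Assumptions 1 and 2 a), for each $\delta>0$ the image of $C_c^\infty(0,\delta)$ under $A$ is dense in $\ell^2$.}

Proof: Let $F_l(s)=\int_0^su_l^2$. Since $g_l\leq1$, the sequence $F_l(\delta)/a_l$ is in $\ell^2$, and so the image lies in $\ell^2$. Suppose $y\neq0$ is orthogonal to it. The series $\sum_ly_lu_l^2/a_l$ converges in $L^1(0,\delta)$ and must vanish there. Therefore
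\[
\sum_ly_lF_l(s)/a_l=0,\qquad0<s\leq\delta .
\]
Let $k$ be the first index with $y_k\neq0$. Divide by $s^{2k+3}$ and let $s\to0$. The term $l=k$ has a nonzero limit and each later term tends to zero. By Lemma A.1 with $m=k+2$, for all large $l$,
\[
F_l(s)=\frac s\delta\int_0^\delta u_l(rs/\delta)^2dr\leq(s/\delta)^{2k+5}F_l(\delta).
\]
So the sum of the later terms also tends to zero, a contradiction. \QED

\subsection{Proof of Theorem 2}

Choose $\delta,R>0$ with $J\subset(\delta,R)$, and extend $h$ to an element of $C_c^\infty(0,R)$. Multiply $Z$ by a smooth cutoff with values in $[0,1]$ that is zero for $r\leq R$ and one for $r\geq R+1$. Part c) of Assumption 2 is preserved. So is part b), because by part a) the change in $AZ$ is compact. We may thus assume that $Zc=0$ on $(0,R]$.

By part b), the range of $AZ$ is closed and has finite codimension. By Lemma A.2 there is a finite dimensional space $\mathcal F\subset C_c^\infty(0,\delta)$ such that $(c,\Psi)\mapsto A(Zc+\Psi)$ maps $\ell^2\times\mathcal F$ onto $\ell^2$. This map has a bounded linear right inverse $d\mapsto(c(d),\Psi(d))$. Put
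\[
Sd=Zc(d)+\Psi(d),\qquad W(t,d)=th+S(d-tAh).
\]
Then $W$ is a continuous linear map from $\mathbb R\times\ell^2$ to $\cS$, with $AW(t,d)=d$ and $W(t,d)=th$ on $J$. By parts a) and c) there is a nonnegative $b'\in\ell^2$ with
\[
\|W(t,d)u_l\|^2\leq b_l'a_lg_l(|t|+\|d\|)^2 .
\]
For small $|t|+\|d\|$, Lemma 1 applies and gives
\[
E_l(V+W(t,d))-E_l=a_l\,[d_l-N_l(t,d)],\qquad|N_l(t,d)|\leq2b_l'(|t|+\|d\|)^2 .
\]
Each $N_l$ is continuous, since $|E_l(V+W)-E_l(V+\tilde W)|\leq\sup|W-\tilde W|$.

Let $\mathcal C_t=\{d:|d_l|\leq8t^2b_l'\text{ for all }l\}$. For small $t$, every $d\in\mathcal C_t$ has $\|d\|\leq|t|$. Hence $N(t,\cdot)$ maps the compact convex set $\mathcal C_t$ continuously into itself. By Schauder's theorem it has a fixed point $d_t$, and $W_t=W(t,d_t)$ has all the required properties. \QED

\subsection{Proof of Theorem 3}

Let $\Delta=V_2-V_1$. Choose $s<s_1<s_2$ and $\eta>0$ with $\Delta\geq\eta$ on $[s_1,s_2]$. Then choose $m$ so that
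\[
\int_0^s|\Delta|(r/s_1)^{2m}dr<\eta(s_2-s_1).
\]
Let $u,v$ be the ground states for $V_1,V_2$, with $l$ so large that $uv/r^{2m}$ is nondecreasing on $(0,s_2]$, as in Lemma A.1. Suppose the two energies are equal. Then $w=uv'-u'v$ satisfies $w'=\Delta uv$ and $w(0+)=0$, so that
\[
w(s_2)\geq u(s_1)v(s_1)\Big[\eta(s_2-s_1)-\int_0^s|\Delta|(r/s_1)^{2m}dr\Big]>0 .
\]
Also $w$ is nondecreasing beyond $s_2$. This is impossible, because $u,v,u',v'\in L^2$ and so $w$ is integrable. \QED

\section{Proofs for Section 3}

\subsection{Preliminary Bounds}

Throughout this section $c,C,C_1$ denote positive constants that depend only on $p$ and on fixed cutoff functions, and not on $K$ or $j$. The phrase ``for large $j$'' allows a threshold that depends on $K$ and on the potential. Note that $2\leq n_j/n_{j-1}\leq C$, that $\rho_j\leq n_j$, and that $\varepsilon_j=n_j^2\rho_j^{-2}$ lies in $[\rho_j^p,4\rho_j^p]$.

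Define a continuous increasing function $\cE$ by $\cE(\lambda)=e_j(\lambda)$ for $n_{j-1}\leq\lambda\leq n_j$. From (\ref{level}),
\begin{equation}
\tfrac12\rho_j^{-2}\leq\frac{de_j}{d(\lambda^2)}=\frac{\kappa_j}{\Lambda}\rho_j^{-2}\leq\rho_j^{-2},\qquad0\leq\lambda\leq n_j .\label{slope}
\end{equation}
Hence $3\varepsilon_j/8\leq\cE(n_j)-\cE(n_{j-1})\leq\varepsilon_j$. So $\cE(n_j)$ is of exact order $\rho_j^p$ if $p>0$, and of exact order $j$ if $p=0$. In particular $\cE(\lambda)=o(\lambda^2)$.

Equation (\ref{level}) also gives $0\leq e_j(\lambda)-v_j\leq(\lambda^2+2\kappa_j)\rho_j^{-2}$. For large $j$ we have $2\kappa_j\leq n_{j-1}^2$. Taking $\lambda=n_j$ and $\lambda=n_{j-1}$ we then obtain
\begin{equation}
\cE(n_j)-3\varepsilon_j\leq v_j\leq\cE(n_j),\qquad v_j\geq\cE(n_{j-1})-2e^{-6}\varepsilon_{j-1}\geq\cE(n_{j-2}).\label{floor}
\end{equation}

For $l$ in block $j$, let $\lambda=l+1/2$ and $\Lambda_l=(\lambda^2+\kappa_j^2)^{1/2}$, and let $\varphi_l$ be the positive normalized ground state of $H_l(U_j)$. In the variable $\tau=\tau_j$ write $\varphi_l^2\,dr=\pi_l(\tau)\,d\tau$. With $\mu=\Lambda_l+1$, the density $\pi_l$ is proportional to $\exp(2\mu\tau-\kappa_je^{2\tau})$. Here $\kappa_j\leq\mu\leq2\kappa_j$. The mode is $\tau^*=\frac12\log(\mu/\kappa_j)\in[0,1/K]$, and
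\begin{equation}
\pi_l(\tau)=\pi_l(\tau^*)e^{-\mu G(2\tau-2\tau^*)},\qquad G(s)=e^s-1-s,\qquad c\leq\pi_l(\tau^*)\leq C\kappa_j^{1/2}.\label{density}
\end{equation}
The last bounds hold because $\pi_l(\tau^*)^{-1}=\int e^{-\mu G(2\tau)}d\tau$. Since $\tau^*\leq1/4$ and $G(s)\geq1/10$ for $|s|\geq1/2$,
\begin{equation}
\int_{|\tau|\geq1/2}\pi_l\,d\tau\leq C\kappa_j^{1/2}e^{-\kappa_j/10}.\label{tail}
\end{equation}

\subsection{Two Results on the Blocks}

\stmt{Lemma A.3}{Let $V$ be a potential equal to $V_p$ for large $r$, and put $\delta_j=e^{-\kappa_j/30}$. For large $j$ and every $l$ in block $j$, the second eigenvalue of $H_l$ is at least $E_l+\rho_j^{-2}$, and
\[
|E_l-\cE(l+1/2)|\leq\delta_j,\qquad\int_0^\infty\big|u_l^2-1_{I_j}\varphi_l^2\big|\,dr\leq\delta_j .
\]}

Proof: Fix $j_0$ such that $V=V_p$ for $r\geq\rho_{j_0}/e$ and (\ref{floor}) holds from $j_0$ on. For $i\geq j_0$ let $\chi_i=\chi(\tau_i)$, where $\chi\in C_c^\infty(-1,1)$ takes values in $[0,1]$, equals one on $[-1/2,1/2]$, and is such that $(1-\chi^2)^{1/2}$ is smooth. Let $\chi_*=(1-\sum\chi_i^2)^{1/2}$. The localization error satisfies $\omega\leq Cr^{-2}$. We bound $H_l-\omega$ from below on each piece by
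\[
T=\cE(\lambda)+2\rho_j^{-2}.
\]

(1) Suppose $j_0\leq i<j$. Comparing the centrifugal terms for $\lambda$ and $n_i$ gives $H_l\geq\cE(n_i)+e^{-2}(\lambda^2-n_i^2)\rho_i^{-2}$ on functions supported in $I_i$. By (\ref{slope}),
\begin{equation}
\cE(\lambda)-\cE(n_i)\leq e^{-6}(\lambda^2-n_i^2)\rho_i^{-2}.\label{inner}
\end{equation}
Since $\lambda\geq n_{j-1}+1/2$, we have $\lambda^2-n_i^2\geq n_{j-1}$. Thus $H_l-\omega\geq\cE(\lambda)+(cn_{j-1}-C)\rho_i^{-2}\geq T$ on these functions, for large $j$.

(2) Suppose $i>j$. On functions supported in $I_i$ we have $H_l\geq e_i(\lambda)$. By (\ref{slope}),
\[
\cE(n_{i-1})-e_i(\lambda)\leq(n_{i-1}^2-\lambda^2)\rho_i^{-2}\leq2e^{-6}[\cE(n_{i-1})-\cE(\lambda)].
\]
Since $\lambda\leq n_j-1/2$, it follows that $e_i(\lambda)-\cE(\lambda)\geq\frac12[\cE(n_j)-\cE(\lambda)]\geq n_j\rho_j^{-2}/8$. Also $\omega\leq C\rho_j^{-2}$ on $I_i$. So again $H_l-\omega\geq T$ for large $j$.

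(3) On the support of $\chi_*$ we show that $V+l(l+1)/r^2-\omega\geq\cE(\lambda)+1\geq T$ pointwise, for large $j$. For $r\leq\rho_{j_0}$ this holds because $r^2V$ is bounded there and $\cE(\lambda)=o(\lambda^2)$. For larger $r$, $V(r)$ is a convex combination of values $U_i(r)$ with $i\geq j_0$ and $1/2\leq|\tau_i|\leq2$. Since $4\sinh^2(1/2)>1$, each of them satisfies
\[
U_i(r)\geq v_i+K^2\varepsilon_i\geq\cE(n_i)+1
\]
by (\ref{floor}). If $i\geq j$ then $\cE(n_i)\geq\cE(\lambda)$. If $i<j$ then $\cE(n_i)\geq\cE(\lambda)-e^{-2}\lambda^2/r^2$, by (\ref{inner}) and $r\leq e^2\rho_i$. In both cases the bound follows, because $l(l+1)/r^2-\omega\geq e^{-2}\lambda^2/r^2$ for large $j$.

(4) On functions supported in $I_j$ and orthogonal to $\varphi_l$, the oscillator gap gives $H_l-\omega\geq\cE(\lambda)+(4\kappa_j-C)\rho_j^{-2}\geq T$.

The localization formula now shows that $\langle f,H_lf\rangle\geq T\|f\|^2$ whenever $f\perp\chi_j\varphi_l$. By the min-max principle, $H_l$ has at most one eigenvalue below $T$.

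Finally let $f_l=\chi_j\varphi_l$. Then $(H_l-\cE(\lambda))f_l=-2\chi_j'\varphi_l'-\chi_j''\varphi_l$, and $|\varphi_l'|\leq C\kappa_j\varphi_l$ on $I_j$. By (\ref{tail}),
\[
\|(H_l-\cE(\lambda))f_l\|+\|f_l-\varphi_l\|\leq C\kappa_j^2e^{-\kappa_j/20}.
\]
So $H_l$ has an eigenvalue within $C\kappa_j^2e^{-\kappa_j/20}$ of $\cE(\lambda)$. It lies below $T$ and must therefore be $E_l$. The rest of the spectrum is at distance at least $2\rho_j^{-2}$ from $\cE(\lambda)$. Hence the component of $f_l$ orthogonal to $u_l$ has norm at most $C\kappa_j^4e^{-\kappa_j/20}$. Since $u_l$ and $\varphi_l$ are positive unit vectors, $\|u_l-\varphi_l\|$ obeys a bound of the same form. Together with (\ref{tail}) this gives the conclusions for large $j$. \QED

\stmt{Lemma A.4}{For $l$ in block $j$ there is a real smooth function $\Phi_l$, supported in the interior of $I_j$, such that $\int\Phi_l\varphi_l^2\,dr=1$ and $\int\Phi_l\varphi_m^2\,dr=0$ for every other $m$ in block $j$. With $D=r\,d/dr$,
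\[
\sup|D^k\Phi_l|\leq C_{k,K}\exp(C_1n_j\log K),\qquad k\geq0,
\]
where $C_1$ does not depend on $k,K,j,l$ and $C_{k,K}$ does not depend on $j,l$.}

Proof: Write $n=n_j$, $\eta=K^{-1/2}$, and $\tau=\tau_j$, so that $D=d/d\tau$. We use the classical cutoff obtained by repeated convolution (H\"ormander, 1983, Section 1.3). Let $\beta$ be the convolution of a fixed smooth probability density supported in $[-\eta/2,\eta/2]$ with $n$ copies of the uniform density on $[-\eta/(2n),\eta/(2n)]$. It is supported in $[-\eta,\eta]$. The derivative of each uniform density is a measure of total variation $2n/\eta$, so
\[
\sup|D^{k+i}\beta|\leq C_{k,K}(2n/\eta)^i,\qquad0\leq i\leq n .
\]
With the product running over block $j$, define
\[
P_l(s)=\prod_{m\neq l}\Big(1+\frac s{2(\Lambda_m-\Lambda_l)}\Big),\qquad\Phi_l=\frac{P_l(D)\beta}{\pi_l}.
\]
The ratio $\pi_m/\pi_l$ is a constant multiple of $e^{s\tau}$ with $s=2(\Lambda_m-\Lambda_l)$. Integration by parts gives $\int e^{s\tau}P_l(D)\beta\,d\tau=P_l(-s)\int e^{s\tau}\beta\,d\tau$. This is zero for $m\neq l$ and one for $m=l$, which proves the integral identities.

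Within the block, $|\Lambda_m-\Lambda_l|=|m-l|(m+l+1)/(\Lambda_m+\Lambda_l)\geq c|m-l|/K$. Each value of $|m-l|$ occurs at most twice. Using $n^n/n!\leq e^n$ we obtain
\[
\sup|D^kP_l(D)\beta|\leq C_{k,K}\prod_{i=1}^n\Big(1+\frac{CK^{3/2}n}i\Big)^2\leq C_{k,K}\,e^{Cn\log K}.
\]
For $|\tau|\leq\eta$ we have $|\tau-\tau^*|\leq2\eta$. So (\ref{density}) gives $1/\pi_l\leq C\exp(C\kappa_j\eta^2)=Ce^{Cn}$ there. Taking $k$ derivatives of $1/\pi_l$ costs a factor of at most a constant times $\kappa_j^k$, which is at most $C_{k,K}e^n$. The bound follows by the product rule. \QED

\subsection{Proof of Theorem 4}

By (\ref{floor}), $v_j$ has the same order of growth as $\cE(n_j)$, and $v_{j+1}-v_j=O(\rho_j^p)$. On $|\tau_j|\leq2$ the function $U_j-v_j=4K^2\varepsilon_j\sinh^2\tau_j$ is nonnegative, and it is $O(\rho_j^p)$ together with all its derivatives in $\tau_j$. The stated bounds on $V_p$ and its derivatives follow.

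Now let $V=V_p$ for large $r$. Put $B=C_1\log K$ and take $K$ so large that $K\geq120B$. Then
\[
\delta_j\leq e^{-4Bn_j}.
\]
Choose $j_1$ such that Lemma A.3 holds for $j\geq j_1$. For $l$ in a block $j\geq j_1$ set
\[
g_l=\rho_j^{-2},\qquad a_l=e^{-3Bn_j}.
\]
For the finitely many remaining $l$, let $a_l=1$ and let $g_l$ be the smaller of one and the spectral gap. For large $j$, Lemma A.3 and (\ref{slope}) give $E_l-E_{l-1}\leq2l\rho_{j-1}^{-2}+2\delta_{j-1}\leq Clg_l$. So Assumption 1 holds.

For $c\in\ell^2$ define $Zc=\sum a_lc_l\Phi_l$, summing over the blocks $j\geq j_1$. By Lemma A.4,
\begin{equation}
\sup_{I_j}|D^kZc|\leq C_{k,K}\,n_je^{-2Bn_j}\|c\|.\label{Zbound}
\end{equation}
Since $Zc$ vanishes off the intervals $I_j$ and $\rho_j\leq n_j$, the map $Z:\ell^2\to\cS$ is continuous. Let $l$ be in a block $j\geq j_1$. Lemma A.4 gives $\int_{I_j}(Zc)\varphi_l^2=a_lc_l$. Hence, by Lemma A.3 and (\ref{Zbound}), for a constant $M$ independent of $l$ and $c$,
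\begin{align*}
|(AZc)_l-c_l|&\leq a_l^{-1}\delta_j\sup|Zc|\leq Me^{-Bn_j}\|c\|,\\
\frac{\|(Zc)u_l\|^2}{a_lg_l}&\leq\frac{\sup_{I_j}|Zc|^2+\delta_j\sup|Zc|^2}{a_lg_l}\leq Mn_j^4e^{-Bn_j}\|c\|^2 .
\end{align*}
Also, once $I_j$ lies beyond $R$, we have $(a_lg_l)^{-1}\int_0^Ru_l^2\leq n_j^2e^{-Bn_j}$. Block $j$ has at most $n_j$ members, so all three bounds are square summable over $l$. The finitely many remaining $l$ contribute an operator of finite rank to $AZ-I$ and do not affect parts a) and c). Thus Assumption 2 holds, and Theorem 2 applies. \QED

\subsection{Proof of Corollary 5}

Take a smooth $V$ that is constant near zero and equals $V_p$ for large $r$. Apply Theorem 4 with $J=[1,2]$ and $h=1$. The potentials $V+W_t$ are pairwise distinct. They are smooth on $\mathbb R^3$ because $W_t$ vanishes to infinite order at the origin. \QED

\section{Proofs for Section 4}

\subsection{Proof of Theorem 6}

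Write $n=l+1$. The two lowest eigenvalues of $H_l$ are $-n^{-2}$ and $-(n+1)^{-2}$, so Assumption 1 holds with $g_l=1/(2n^3)$. The ground state satisfies $u_l^2=\gamma_nr^{2n}e^{-2r/n}$ for a constant $\gamma_n>0$. We verify Assumption 2 in three steps.

(1) For complex $y$ with $0<|y|<1$ and $|\arg y|<\pi/4$, let
\[
\zeta(y)=4/y-4y,\qquad z(y)=y^4e^{2y^2}.
\]
Substitute $r=n^2x^2$, and then rotate the path of integration to the ray $x=ys$, $s>0$. The rotation is justified by the decay of $e^{-2nx^2}$ between the two rays. We obtain
\begin{align}
\int_0^\infty e^{-\zeta(y)\sqrt r}u_l^2\,dr&=2\gamma_nn^{4n+2}\,y^2z(y)^n\int_0^\infty s^{4n+1}e^{-4ns}e^{-2ny^2(s-1)^2}ds\nonumber\\
&=\Gamma_n\,y^2z(y)^nQ_n(y).\label{transform}
\end{align}
Here $\Gamma_n>0$ does not depend on $y$, and $Q_n(y)=\int e^{-2y^2x^2}p_n(x)\,dx$, where $p_n$ is the density of $\sqrt n(s-1)$ when $s$ has the gamma density proportional to $s^{4n+1}e^{-4ns}$.

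For $x>-\sqrt n$, the density $p_n$ is proportional to $\exp[(4n+1)\log(1+x/\sqrt n)-4\sqrt n\,x]$. Expand the logarithm on $|x|\leq n^{1/10}$. The mass outside that range is smaller than any power of $1/n$, by concavity of the exponent. This gives
\[
p_n(x)=\sqrt{2/\pi}\,e^{-2x^2}\big[1+n^{-1/2}(x+4x^3/3)\big]+O(1/n)\quad\text{in }L^1(\mathbb R).
\]
The function $e^{-2y^2x^2}$ is even and has modulus at most one. Therefore, uniformly in $y$,
\begin{equation}
|Q_n(y)|\leq1,\qquad Q_n(y)=(1+y^2)^{-1/2}+O(1/n).\label{laplace}
\end{equation}

(2) Fix a small $\delta>0$. For $-\pi\leq\psi\leq\pi$ let $y=y(\psi)$ be the solution near zero of $ye^{y^2/2}=\delta e^{i\psi/4}$. Then $y=\delta e^{i\psi/4}(1+O(\delta^2))$, $y(-\psi)=\overline{y(\psi)}$, and
\[
z(y)=\delta^4e^{i\psi},\qquad\arg y+\tfrac12|y|^2\sin(2\arg y)=\psi/4 .
\]
The two terms on the left of the last equation have the same sign, so $|\arg y|<\pi/4$. It follows that, for small $\delta$,
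\[
\operatorname{Re}\zeta(y)=4\big(|y|^{-1}-|y|\big)\cos(\arg y)\geq2.8/\delta .
\]
Set $a_l=\Gamma_n\delta^{4n}$. The real point $y_1=3\delta/4$ has $\zeta(y_1)\leq5.6/\delta$, and $z(y_1)\leq\delta^4/2$ for small $\delta$. Applying (\ref{transform}) at $y_1$ gives
\begin{equation}
\int_0^\infty e^{-5.6\sqrt r/\delta}u_l^2\,dr\leq2^{-n}a_l .\label{gain}
\end{equation}
Since the sequence $n^32^{-n}$ is in $\ell^2$, this proves part a) of Assumption 2.

(3) For $c\in\ell^2$ let $\hat c(\psi)=\sum_lc_le^{-i(l+1)\psi}$, and with $y=y(\psi)$ define
\[
(Z_0c)(r)=\frac1{2\pi}\int_{-\pi}^\pi\hat c(\psi)\,y^{-2}(1+y^2)^{1/2}e^{-\zeta(y)\sqrt r}\,d\psi .
\]
This function is real, by the symmetry $\psi\mapsto-\psi$. It satisfies $|Z_0c|\leq M\|c\|e^{-2.8\sqrt r/\delta}$ for a constant $M$, and each of its derivatives satisfies a bound of the same form for $r\geq1$. By (\ref{transform}) and (\ref{laplace}),
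\[
(AZ_0c)_l=\frac1{2\pi}\int_{-\pi}^\pi\hat c(\psi)e^{in\psi}\big[1+O(1/n)\big]d\psi=c_l+O(\|c\|/n).
\]
Thus $AZ_0-I$ is compact. Let $Z=\chi Z_0$, where $\chi$ is a smooth cutoff with values in $[0,1]$ that is zero for $r\leq1$ and one for $r\geq2$. Then $Z:\ell^2\to\cS$ is continuous, and $AZ-AZ_0$ is compact by part a). This proves part b). Part c) follows from the bound on $|Z_0c|$ and (\ref{gain}).

Theorem 2 now gives flexibility. Since $\sup r^2|W_t'|$ and $\sup r^3|W_t''|$ are $O(|t|)$, the potential $-2/r+W_t$ is strictly increasing and strictly concave for small $t$. \QED

\section{Proofs for Section 5}

\subsection{Proof of Theorem 7}

Let $L_l=l(l+1)$ and $x_{-1}=0$. For a compact interval $J\subset(0,\infty)$, let $\nu_l(J)$ be the lowest Dirichlet eigenvalue of $-d^2/dr^2+L_l/r^2$ on $J$. For each $m\geq0$ choose a compact interval $J_m\subset(x_{m-1},x_m)$ with $\pi^2|J_m|^{-2}\leq\pi^2(x_m-x_{m-1})^{-2}+1$, and put
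\[
c_m=\mathsf e_m-\nu_m(J_m).
\]
For $m\geq1$ we have $\nu_m(J_m)\leq\pi^2|J_m|^{-2}+L_m/x_{m-1}^2$. So $c_m\to\infty$ by (\ref{room}).

Choose $0<\eta_m\leq2^{-m}$ such that on a neighborhood of $J_m$ we have $r^{-2}\geq s_m+\eta_m$ and, if $m\geq1$, also $r^{-2}\leq s_{m-1}-\eta_m$. Within this neighborhood choose a compact interval $J_m'\subset(x_{m-1},x_m)$ that contains $J_m$ in its interior and satisfies $\nu_m(J_m')\geq\nu_m(J_m)-\eta_m$. The slopes $s_l$ are decreasing. Hence $\mathsf e_l-\mathsf e_m\leq(L_l-L_m)s_m$ for $l>m$, and $\mathsf e_l-\mathsf e_m\leq(L_l-L_m)s_{m-1}$ for $l<m$. In both cases $(L_l-L_m)r^{-2}\geq\mathsf e_l-\mathsf e_m+\eta_m$ on $J_m'$. Therefore
\begin{equation}
c_m+\nu_l(J_m')\geq\mathsf e_l\quad(l\neq m),\qquad c_m+\nu_m(J_m')\geq\mathsf e_m-\eta_m .\label{separate}
\end{equation}

Take a smooth partition $\chi_*^2+\sum_m\chi_m^2=1$ on $(0,\infty)$, with $\chi_m$ supported in $J_m'$ and equal to one near $J_m$. Both $\chi_*$ and the localization error $\omega$ vanish near every $J_m$. Take also $\theta_m\in C_c^\infty(x_{m-1},x_m)$ with values in $[0,1]$ and equal to one on $J_m'$. The function
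\[
M(r)=\sup_l\,(\mathsf e_l-L_l/r^2)
\]
is finite because $s_l\to0$. It is nondecreasing, equals $\mathsf e_0$ near zero, and tends to infinity because $\mathsf e_l\to\infty$. We can therefore choose a smooth $P\geq\omega$, constant near the origin and zero on every $J_m$, such that $P-\omega+\sum_mc_m\theta_m\geq M$ on the support of $\chi_*$.

For $d$ in $\mathcal C=\prod_m[0,\eta_m]$, define
\[
V_d=P+\sum_m(c_m+d_m)\theta_m .
\]
This potential is smooth. It is confining, since it is at least $c_m$ on $J_m'$ and at least $M$ elsewhere. The Dirichlet ground state on $J_l$, used as a trial function, gives $E_l(V_d)\leq\mathsf e_l+d_l$. The localization formula and (\ref{separate}) give $E_l(V_d)\geq\mathsf e_l+d_l-\eta_l$. Hence
\[
d\mapsto\big(d_l+\mathsf e_l-E_l(V_d)\big)_{l\geq0}
\]
maps $\mathcal C$ into itself. In the supremum norm this map is Lipschitz, and $\mathcal C$ is compact and convex. Schauder's theorem gives a fixed point, at which $E_l(V_d)=\mathsf e_l$ for all $l$.

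Finally, $V_d(x_0)=P(x_0)$, and this value can be chosen arbitrarily large. So there are infinitely many such potentials. \QED

\subsection{Proof of Corollary 8}

We apply Theorem 7 with $\mathsf e_l=E_l(V)$. For $l\geq1$, use $u_l$ as a trial function for $H_{l+1}$ and for $H_{l-1}$. It is an eigenfunction of neither, so
\[
s_l<\int r^{-2}u_l^2\,dr<s_{l-1}.
\]
Thus the $s_l$ are positive and strictly decreasing.

Let $q=p/(p+2)$, with $q=0$ for the logarithm. Put $h=L_l^{-1/2}$ and $r=L_l^{(1-q)/2}x$. The operator $H_l$ becomes
\[
L_l^q\Big(-h^2\frac{d^2}{dx^2}+x^{-2}+x^p\Big)\quad\text{or}\quad\tfrac12\log L_l+\Big(-h^2\frac{d^2}{dx^2}+x^{-2}+\log x\Big).
\]
We use the standard semiclassical expansion at the bottom of a well (Simon, 1983; Helffer and Sj\"ostrand, 1984). If a smooth potential has a unique minimum $\alpha_0$, the minimum is nondegenerate, and the potential stays bounded away from $\alpha_0$ outside each neighborhood of the minimum point, then the lowest eigenvalue is $\alpha_0+\alpha_1h+\alpha_2h^2+O(h^3)$. The coefficients depend only on the Taylor series at the minimum point. This holds on the line and for the Dirichlet problem on a compact interval around that point. It applies to both operators in parentheses: their lowest eigenvalues are bounded above by such a Dirichlet eigenvalue, and below by the lowest eigenvalue for a smaller potential on the line that is unchanged near the minimum.

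With $n=l+1$ we have $L_l=n^2-n$ and $L_{l+1}=n^2+n$. Taking differences in the expansion gives
\[
s_l=\sigma n^{2q-2}\big(1+\beta/n+O(n^{-2})\big),
\]
where $\beta$ is a constant, $\sigma=q\alpha_0>0$ for the power law, and $\sigma=1/2$ for the logarithm. Hence
\[
x_l=\sigma^{-1/2}n^{1-q}\big(1-\beta/(2n)+O(n^{-2})\big),\qquad x_l-x_{l-1}\sim(1-q)\sigma^{-1/2}n^{-q}.
\]
In particular $x_l\to\infty$. For the logarithm, the expression in (\ref{room}) is $\log n+O(1)$. For the power law it is
\[
\alpha_0n^{2q}\Big[1-q-\frac{\pi^2q}{(1-q)^2}+o(1)\Big],
\]
which tends to infinity when $(1-q)^3>\pi^2q$. If $p\leq1/6$ then $q\leq1/13$, and $(12/13)^3>0.78>\pi^2/13$. \QED

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Chen, X., V. Chernozhukov, S. Lee, and W. K. Newey (2014): ``Local Identification of Nonparametric and Semiparametric Models,'' \textit{Econometrica} 82, 785--809.

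Gobin, D., B. Gr\'ebert, B. Helffer, and F. Nicoleau (2025): ``On Uniqueness of Radial Potentials for Given Dirichlet Spectra with Distinct Angular Momenta,'' arXiv:2509.26485.

Grosse, H., and A. Martin (1979): ``Theory of the Inverse Problem for Confining Potentials (I). Zero Angular Momentum,'' \textit{Nuclear Physics B} 148, 413--432.

Hall, R. L., and W. Lucha (2011): ``Geometric Spectral Inversion for Singular Potentials,'' arXiv:1111.1159.

Helffer, B., and J. Sj\"ostrand (1984): ``Multiple Wells in the Semi-Classical Limit I,'' \textit{Communications in Partial Differential Equations} 9, 337--408.

H\"ormander, L. (1983): \textit{The Analysis of Linear Partial Differential Operators I}, Springer.

Lassaut, M., S. Y. Larsen, S. A. Sofianos, and J. C. Wallet (2008): ``Construction of Potentials Using Mixed Scattering Data,'' \textit{Inverse Problems} 24, 055014; arXiv:0710.3524.

Martin, A. (1980): ``A Fit of Upsilon and Charmonium Spectra,'' \textit{Physics Letters B} 93, 338--342.

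Plott, M. G., F. A. \c{C}etinkaya, and R. Mukherjee (2026): ``Inverse Quantum Potential Reconstruction via Generalized Bertlmann-Martin Inequalities,'' arXiv:2602.20112.

Quigg, C., and J. L. Rosner (1977): ``Quarkonium Level Spacings,'' \textit{Physics Letters B} 71, 153--157.

Simon, B. (1983): ``Semiclassical Analysis of Low Lying Eigenvalues, I. Non-degenerate Minima: Asymptotic Expansions,'' \textit{Annales de l'Institut Henri Poincar\'e A} 38, 295--308.

Thacker, H. B., C. Quigg, and J. L. Rosner (1978): ``Inverse Scattering Problem for Quarkonium Systems, I and II,'' \textit{Physical Review D} 18, 274--295.

Yekken, R., F.-Z. Ighezou, and R. J. Lombard (2008): ``The Inverse Problem in the Case of Bound States,'' \textit{Annals of Physics} 323, 61--81.

\endgroup
\end{document}
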